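\documentclass{amsart}
\usepackage{fullpage,mathrsfs,amssymb}
\newcommand{\pu}{\mathcal{U}}
\newcommand{\pv}{\mathcal{V}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\pq}{\mathcal{Q}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\spp}{\mathsf{p}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\title{Large-degree asymptotics of rational Painlev\'e-II functions\\ from the differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buckingham and Miller found the large-degree behavior of the rational Painlev\'e-II
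functions, outside and inside a certain curvilinear triangle, by steepest-descent
analysis of a Riemann-Hilbert problem. We give a short proof of both of their theorems
that works directly with the differential equation. Outside the triangle one a priori
estimate suffices. Inside, we start at the origin and step from each pole to the next.
A reflection symmetry makes each step accurate to third order, and this determines
the phase and the amplitude of the elliptic approximation.
\end{abstract}
\maketitle

\section{Introduction}

The inhomogeneous Painlev\'e-II equation
\begin{equation}\label{PII}
p_{yy}=2p^3+\tfrac23yp-\tfrac23m
\end{equation}
and the coupled system
\begin{equation}\label{system}
u_{yy}+2u^2v+\tfrac13yu=0,\qquad v_{yy}+2uv^2+\tfrac13yv=0
\end{equation}
each have a distinguished sequence of rational solutions. Starting from $\pu_0:=1$ and
$\pv_0:=-y/6$, put
\begin{equation}\label{recursion}
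\pu_{m+1}:=-\frac y6\,\pu_m-\frac{(\pu_m')^2}{\pu_m}+\frac12\pu_m'',\qquad
\pv_{m+1}:=\frac1{\pu_m},\qquad
\pp_m:=\frac{\pu_m'}{\pu_m},\qquad \pq_m:=\frac{\pv_m'}{\pv_m}.
\end{equation}
Then $(\pu_m,\pv_m)$ solves \eqref{system} and $\pp_m$ solves \eqref{PII}. We are
concerned with the limit $m\to+\infty$.

The function $\pu_m$ is a ratio of consecutive Yablonskii-Vorob'ev polynomials, whose
zeros were observed by Clarkson and Mansfield \cite{CM} to form a regular triangular
pattern. Buckingham and Miller \cite{BM} explained this. In the variable
$x=(m-\frac12)^{-2/3}y$ there is a fixed curvilinear triangle $T$, the \emph{elliptic
region}, such that the four functions \eqref{recursion} have elementary approximations
outside $T$ \cite[Theorem 1]{BM} and theta-function approximations inside $T$
\cite[Theorem 2]{BM}, with errors of order $m^{-1}$. Their proof applies the Deift-Zhou
method to the Riemann-Hilbert problem of the Jimbo-Miwa Lax pair, and they treated the
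boundary of $T$ in \cite{BM2}. Bertola and Bothner \cite{BB} located the zeros of the
polynomials by a steepest-descent analysis of a second Riemann-Hilbert problem; Miller
and Sheng \cite{MS} compare these representations. Bertola, Chavez-Heredia, and Grava
\cite{BCG}, following Masoero \cite{Masoero}, derived quantization conditions for the
zeros from the exact WKB theory of a quartic oscillator. All of this work rests on an
auxiliary linear problem.

Here we prove both theorems of \cite{BM} without one. No Lax pair, Stokes graph,
parametrix, or singular integral equation appears, and no result of the papers just
mentioned is used. We need only the analytic dependence of solutions of differential
equations on parameters, the basic properties of the Weierstrass functions
\cite[Chapter XX]{WW}, and Stirling's formula.

Direct methods for Painlev\'e equations have a long history, on which we draw. The
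elliptic approximation is due to Boutroux \cite{Boutroux}; for \eqref{PII} with large
$m$ see Kapaev \cite{Kapaev} and Joshi \cite{Joshi}. Joshi and Kruskal \cite{JK}
followed its slow modulation by averaging, and Duistermaat and Joshi \cite{DJ} used
coordinates that are regular at the poles. Closest in spirit to \S\ref{inside} is the work
of Costin, Costin, and Huang \cite{CCH}, who iterate a Poincar\'e return map to carry
asymptotically conserved quantities across a pole sector of Painlev\'e-I. The
symmetry argument of Lemma~\ref{step} is borrowed from numerical analysis, where it shows that a
symmetric one-step method has even order \cite[\S II.3]{HLW}. The estimate in
\S\ref{outside} is a nonlinear form of the Liouville-Green method with progressive
paths \cite[Chapter 6]{Olver}.

\subsection{Stepping from pole to pole}
We describe the main idea informally. Let $\epsilon=(m-\frac12)^{-1}$. In the local
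variable $w=(x-x_0)/\epsilon$ the system \eqref{system} is an $\bo(\epsilon)$
perturbation of an autonomous system solved by Weierstrass functions. A solution is
determined by three numbers attached to any one of its poles: a position, an energy,
and a residue. First-order perturbation theory shows that three explicit functions of
these numbers change by $0$ or $\pm\epsilon$ from one pole to the next, with an error
$\bo(\epsilon^2)$. This is not enough, because crossing $T$ takes about
$\epsilon^{-1}$ steps, and the accumulated error is as large as the distance between
poles.

However, exchanging $u$ with $v$ and reversing $w$ shows that the step with parameter
$-\epsilon$ undoes the step with parameter $\epsilon$. The error of order $\epsilon^2$
therefore equals its own negative, and the true error per step is $\bo(\epsilon^3)$.
It remains to find a first pole, and the threefold symmetry of $\pu_m$ provides one
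near the origin.

\subsection{Summary of Main Results}
The precise statements come at the ends of \S\ref{outside} and \S\ref{inside}, after
the necessary notation.

\subsubsection{Behavior for $x$ outside $T$}
Theorem~\ref{thm-out} gives the four asymptotic formulae of \cite[Theorem 1]{BM},
uniformly up to $x=\infty$ and up to a distance of order $\log(m)/m$ from the edges of
$T$, away from its corners. The region of validity is slightly larger than in
\cite{BM}. The error for $\pv_m$ is stated in relative form, which is necessary for
unbounded $x$ (Remark~\ref{rem-out}).

\subsubsection{Behavior for $x$ inside $T$}
Theorem~\ref{thm-in} gives the four formulae of \cite[Theorem 2]{BM}, including the
normalizations of $\pu_m$ and $\pv_m$, uniformly on compact subsets of $T$ and with no
neighborhoods of poles removed. Our approximations are written with the Weierstrass
$\sigma$-function. Appendix~\ref{app}, which is not needed for the proofs, verifies that they
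are identical to the theta-function expressions in \cite{BM}.

\section{The differential equations}\label{equations}

\subsection{Two symmetries, and the data at a pole}
Consider the system
\begin{equation}\label{ode}
u''+2u^2v+\tfrac13xu=0,\qquad v''+2uv^2+\tfrac13xv=0,\qquad 3(uv'-vu')=\alpha,
\end{equation}
where $'=d/dw$, $x=a+\epsilon w$, and $a$, $\epsilon$, $\alpha\neq0$ are constants. The
third equation only names the constant Wronskian. The system is invariant under the
scaling $(u,v)\mapsto(ru,v/r)$. Set
\[
s:=uv,\qquad p:=u'/u,\qquad \en:=4u'v'+(2s+\tfrac13x)^2 .
\]
Direct calculation gives
\begin{gather}
p'=-p^2-2s-\tfrac13x,\qquad s'=2ps+\tfrac13\alpha,\label{ps}\\
(p')^2=p^4+\tfrac23xp^2-\tfrac43\alpha p+\en,\qquad
\en'=-\tfrac23\epsilon\,(p'+p^2).\label{energy}
\end{gather}

The first symmetry is the \emph{reflection}. For any constant $W$,
\begin{equation}\label{reflection}
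(u(w),v(w))\mapsto(v(W-w),u(W-w))
\end{equation}
produces a solution with $(a,\epsilon,\alpha)$ replaced by
$(a+\epsilon W,-\epsilon,\alpha)$ and $\en(w)$ replaced by $\en(W-w)$.

The second is the \emph{B\"acklund transformation}
\begin{equation}\label{backlund}
\tilde s:=-p^2-s-\tfrac13x,\qquad \tilde u:=\tilde su,\qquad \tilde v:=1/u,
\end{equation}
under which \eqref{ps} becomes
\begin{equation}\label{pstilde}
p'=p^2+2\tilde s+\tfrac13x,\qquad \tilde s'=-2p\tilde s-\tfrac13(\alpha+\epsilon).
\end{equation}
The first equation says that $\tilde v''=-(2\tilde s+\frac13x)\tilde v$, and the second
that $3(\tilde u\tilde v'-\tilde v\tilde u')=\alpha+\epsilon$. Thus
$(\tilde u,\tilde v)$ solves \eqref{ode} with $\alpha+\epsilon$ in place of $\alpha$.
The calculation is reversible, and the new energy is
$\tilde\en=\en+\frac43\epsilon p$.

\begin{lemma}\label{poles}
For a meromorphic solution of \eqref{ode}, all zeros and poles of $u$ and $v$ are
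simple, and the two functions have the same poles. If $u\sim r/w$ as $w\to0$, then
$v\sim-1/(rw)$ and $p=-1/w+\bo(w)$. If moreover $E$ is the constant term of the Laurent
series of $\en$ at $w=0$, then $(\tilde u,\tilde v)$ is holomorphic at $w=0$, with
\begin{equation}\label{cauchy}
\tilde v(0)=0,\qquad \tilde v'(0)=1/r,\qquad \tilde u(0)=\tfrac13r(\alpha+\epsilon),
\qquad \tilde u'(0)=\tfrac14r(E-\tfrac19a^2).
\end{equation}
Consequently every triple $(a,E,r)$ with $r\ne0$ comes from exactly one germ of a
solution with a pole at $w=0$.
\end{lemma}
\begin{proof}
If $u$ has a pole of order $k$ at $0$, then $p\sim-k/w$. The second equation in
\eqref{pstilde} forces $\tilde s(0)=0$, since otherwise $\tilde s'+2p\tilde s$ would
have a pole. The first then gives $k=1$ and $p=-1/w+\bo(w)$. Hence $\tilde u$ and
$\tilde v$ are holomorphic, $s\sim-1/w^2$, and $E=\tilde\en(0)$, which yields
\eqref{cauchy}. Conversely, we may solve the regular initial-value problem
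\eqref{cauchy} and invert \eqref{backlund}. Poles of $v$ are handled by
\eqref{reflection}, and zeros are simple because $\alpha\ne0$.
\end{proof}

We call $(a,E,r)$ the \emph{data} of the pole. At a pole $w=W$, the data are likewise the
value of $x$, the constant Laurent coefficient of $\en$, and the residue of $u$.

\subsection{The rational functions at infinity and at the origin}
For $\epsilon=1$ and $x=y$, the transformation \eqref{backlund} is the recursion
\eqref{recursion}. So $(\pu_m,\pv_m)$ solves \eqref{ode} with $\alpha=m-\frac12$, and
\eqref{PII} follows from \eqref{ps}. Let $\omega:=e^{2\pi i/3}$. By induction, $\pu_m$
has real coefficients and
\begin{equation}\label{symmetry}
\pu_m(\omega y)=\omega^m\pu_m(y),\qquad
\pu_m(y)=(-y/6)^m\bigl(1+\bo(y^{-3})\bigr),\quad y\to\infty.
\end{equation}
Since zeros and poles are simple, $\pu_m\sim\ell_my^{d_m}$ as $y\to0$, where
$d_m\in\{0,1,-1\}$ and $d_m\equiv m\pmod3$. Now use $\pv_m=1/\pu_{m-1}$. The Wronskian
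gives $\ell_m/\ell_{m-1}=\frac13(m-\frac12)$ if $d_m=0$ and
$\ell_m/\ell_{m-1}=-\frac13(m-\frac12)$ if $d_m=1$, while Lemma~\ref{poles} gives
$\ell_m/\ell_{m-1}=-1$ if $d_m=-1$. Therefore
\begin{equation}\label{gamma}
\ell_{3k}=\frac{\Gamma(k+\frac16)\Gamma(k+\frac56)}{2\pi},\qquad
\ell_{3k+2}=-\ell_{3k+1}=\frac{\Gamma(k+\frac76)\Gamma(k+\frac56)}{2\pi}.
\end{equation}
These facts about the origin are known in terms of the Yablonskii-Vorob'ev
polynomials; see \cite{FOU,KO}.

\section{Analysis for $x$ outside the elliptic region}\label{outside}

\subsection{The boundary of the elliptic region}
The cubic equation
\begin{equation}\label{cubic}
3z^3+xz=1
\end{equation}
has a multiple root only at the three \emph{corners} $x=\omega^jx_c$, where
$x_c:=-(9/2)^{2/3}$. Let $z_*(x)$ be the root that behaves like $1/x$ at infinity,
analytic off the segments joining $0$ to the corners. As in \cite{BM}, put
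\begin{equation}\label{lambda}
S:=-2z_*,\qquad \lambda:=\tfrac14S^3-\log(3S).
\end{equation}
Then $d\lambda/dx=z_*$, and $e^\lambda\sim-x/6$ at infinity.

By symmetry we may work in the closed sector
$\mathcal S:=\{0\le\arg x\le\pi/3\}$, taking boundary values from its interior. It
contains one corner, $x_1:=e^{i\pi/3}|x_c|$. Define
\begin{equation}\label{phi}
\nu:=\Bigl(1+\frac1{6z_*^3}\Bigr)^{1/2},\qquad \mu:=2z_*\nu,\qquad
\phi:=\frac43\nu-\frac{2\nu}{3(\nu^2-1)}+\log\frac{\nu-1}{\nu+1},
\end{equation}
with $\nu>1$ and $\phi$ real for $x>0$. One checks that
\begin{equation}\label{phiprime}
\mu^2=6z_*^2+\frac23x,\qquad \frac{d\phi}{dx}=\mu,\qquad
\frac{d\phi}{d\nu}=\frac{4\nu^4}{3(\nu^2-1)^2}.
\end{equation}
In particular $\mu$ vanishes only at $x_1$. The next lemma is also proved in \cite{BM2}.

\begin{lemma}\label{conformal}
The function $\phi$ maps $\mathcal S$ homeomorphically onto the union of the closed first
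quadrant and a bounded subset of $\{\Re\phi<0,\ 0\le\Im\phi<\pi\}$, and
$\phi(x_1)=i\pi$.
\end{lemma}
\begin{proof}
On $[0,\infty)$ the function $\phi$ is increasing, and $\phi(0)<0$ because $\nu^2=3/2$
at $x=0$. On the other side of $\mathcal S$ write $x=e^{i\pi/3}\varrho$ and
$z_*=e^{-i\pi/3}\tilde z$. Then
\[
\varrho\tilde z-3\tilde z^3=1,\qquad (d\phi/d\varrho)^2=6\tilde z^2-\tfrac23\varrho.
\]
For $\varrho>|x_c|$, $\tilde z$ is the smaller positive root, so $9\tilde z^2<\varrho$
and $\nu\in i\mathbb R_+$. Thus $\phi(x_1)=i\pi$, and $\phi$ moves monotonically from
there to $i\infty$. For $0<\varrho<|x_c|$, $\tilde z$ is neither real nor imaginary, so
the same is true of $d\phi/d\varrho$. Both $\Re\phi$ and $\Im\phi$ are therefore strictly monotone between
$\phi(0)$ and $i\pi$. Hence $\phi$ is injective on $\partial\mathcal S$. It is
asymptotic to a positive multiple of $x^{3/2}$, and the argument principle finishes the
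proof.
\end{proof}

\begin{definition}
The \emph{elliptic region} $T$ is the union of the images of
$\{x\in\mathcal S:\Re\phi<0\}$ under the group generated by $x\mapsto\omega x$ and
complex conjugation. By Lemma~\ref{conformal} it is a Jordan domain, bounded by three
analytic \emph{edges} that join the corners.
\end{definition}

The function $\phi$ is also an integral. The quartic $z^4+\frac23xz^2-\frac43z+E$ has a
multiple root exactly when it equals $(z-z_*)^2q^2$, where
$q^2=(z+z_*)^2+2/(3z_*)$ and $z_*$ is \emph{any} root of \eqref{cubic}. An antiderivative of
$3(z-z_*)q$ is $q^3-3z_*(z+z_*)q-2\log(z+z_*+q)$. So if $b$ is a zero of $q$ and
$q(z_*)=2z_*\nu$, then
\begin{equation}\label{action}
\Re\Bigl(3\int_b^{z_*}(z-z_*)q\,dz\Bigr)=\Re\phi,
\end{equation}
with $\phi$ computed from that root by \eqref{phi}. The left side is the quantity
$\Re(2\mathfrak c)$ of \cite[\S3.2]{BM}, so $T$ is the region defined there.

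Put $\psi:=\phi-i\pi$. For $\delta,\varkappa>0$, let $K_m(\delta,\varkappa)$ consist of
the points $x\in\mathcal S$ such that
\begin{equation}\label{Km}
|\psi|\ge\delta,\qquad\text{and either}\quad\Im\psi>0\quad\text{or}\quad
\Re\psi\ge\varkappa\log(m)/m,
\end{equation}
together with their images under the same group.

\subsection{An a priori estimate}
It is convenient first to scale with $m$ instead of $m-\frac12$.

\begin{proposition}\label{exterior}
Let $\delta>0$ and $\varkappa>\frac12$. Uniformly for $x\in K_m(\delta,\varkappa)$,
\[
m^{-1/3}\pp_m(m^{2/3}x)=z_*(x)+\bo(m^{-1}),\qquad
m^{-2m/3}e^{-m\lambda(x)}\pu_m(m^{2/3}x)=1+\bo(m^{-1}).
\]
\end{proposition}
\begin{proof}
By \eqref{symmetry} we may take $x\in\mathcal S$. Fix $\beta$ with
$\frac12<\beta<\min(1,\varkappa)$. The constants $C$ below depend only on $\beta$.

\emph{The Liouville transformation.} The function $P(x):=m^{-1/3}\pp_m(m^{2/3}x)$
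satisfies $m^{-2}P_{xx}=2P^3+\frac23xP-\frac23$. On the quadrant $\Re\psi\ge0$,
$\Im\psi\ge-\pi$, which is available by Lemma~\ref{conformal}, introduce $t:=m\psi$ and
write $P=z_*+(m\mu)^{-1/2}\xi(t)$. Then
\begin{equation}\label{xi}
\xi_{tt}-\xi=f_0+f_1\xi+f_2\xi^2+f_3\xi^3,
\end{equation}
where
\[
f_0=-(m\mu)^{-3/2}\frac{d^2z_*}{dx^2},\qquad f_1=\frac{(\mu^{1/2})_{tt}}{\mu^{1/2}},\qquad
f_2=6m^{-1/2}z_*\mu^{-5/2},\qquad f_3=2m^{-1}\mu^{-3}.
\]
By \eqref{phi} and \eqref{phiprime}, the functions $z_*$, $\mu$, and $d^2z_*/dx^2$ have
convergent expansions in fractional powers of $\psi$ at $0$ and at $\infty$. Their
leading powers are $1,\psi^{1/5},\psi^{-6/5}$ at $0$ and
$\psi^{-2/3},\psi^{1/3},\psi^{-2}$ at $\infty$. Elsewhere they are analytic and
$\mu\neq0$. Hence, for $k=0,1,2$,
\begin{equation}\label{coefficients}
|\partial_t^kf_0|\le C|t|^{-3/2-k},\quad |f_1|\le C|t|^{-2},\quad
|f_2|\le C|t|^{-1/2},\quad |f_3|+|\mu_t/\mu|\le C|t|^{-1}.
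\end{equation}
For each fixed $m$, \eqref{symmetry} gives $P-z_*=\bo(x^{-4})$ at infinity, so $\xi$ and
$\xi_t$ are $\bo(|t|^{-5/2})$ there.

\emph{Domains and paths.} Write $t=t_1+it_2$. For $M\ge2$ let
\[
\mathscr D_M:=\{t:\ t_2\ge-\pi m,\ t_1\ge b(t_2)\},\qquad
b(t_2):=\begin{cases}\max(M-t_2,0),&t_2\ge0,\\ M+\beta\log(1+|t_2|/M),&t_2\le0.\end{cases}
\]
On this set $|t|\ge M/\sqrt2$. For $t\in\mathscr D_M$, let $\gamma_+(t)$ be the
horizontal ray from $t$ to the right. Let $\gamma_-(t)$ go horizontally from $t$ to the
left boundary $t_1=b(t_2)$ and then up that boundary to $i\infty$. We claim that
\begin{equation}\label{kernel}
|e^{\pm(t-t')}|\le C|t'/t|^\beta\quad\text{for }t'\in\gamma_\pm(t),\qquad
\int_{\gamma_\pm(t)}|t'|^{-1/2-\beta}\,|dt'|\le CM^{1/2-\beta}.
\end{equation}
The first bound is clear on $\gamma_+$. On $\gamma_-$ it says that
$t_1-\beta\log|t|$ never increases by more than a constant. This function decreases
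along the horizontal part, because $|t|>1$. On the boundary, $|t|$ is comparable to
$M+|t_2|$, and $b(t_2)-\beta\log(M+|t_2|)$ is nonincreasing in $t_2$. The second bound
holds because $|t|\ge(M+t_1+|t_2|)/C$ on $\mathscr D_M$, $|b'|\le1$, and
$\beta>\frac12$.

\emph{A continuity argument.} Suppose that
\begin{equation}\label{hypothesis}
|\xi|\le2|t|^{-\beta}\quad\text{on }\mathscr D_M .
\end{equation}
Put $\chi:=\xi+f_0$. By \eqref{xi} and \eqref{coefficients}, $G:=\chi_{tt}-\chi$
satisfies $|G|\le C|t|^{-1/2-2\beta}$. Since $\chi$ and $\chi_t$ vanish at infinity,
\[
\chi_t\pm\chi=-\int_{\gamma_\pm(t)}e^{\pm(t-t')}G(t')\,dt'.
\]
So \eqref{kernel} gives $|\xi|+|\xi_t|\le CM^{1/2-\beta}|t|^{-\beta}$. There is thus an
$M_0$, independent of $m$, such that for $M\ge M_0$ the bound \eqref{hypothesis} implies
\begin{equation}\label{improved}
|\xi|+|\xi_t|\le|t|^{-\beta}\quad\text{on }\mathscr D_M.
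\end{equation}
Now fix $m$. The domains $\mathscr D_M$ expand continuously as $M$ decreases, and the
inequality in \eqref{hypothesis} is true for all large $|t|$. The set of $M\ge M_0$ for
which \eqref{hypothesis} holds is therefore nonempty and closed, and by
\eqref{improved} it is open in $[M_0,\infty)$. Hence \eqref{improved} holds with $M=M_0$.

\emph{Conclusion.} Let $x\in K_m(\delta,\varkappa)$ with $m$ large. Then
$|t|\ge\delta m$, and $t\in\mathscr D_{M_0}$ because $\varkappa>\beta$. Also $\mu^{-1}$
is bounded for $|\psi|\ge\delta$. Thus $P-z_*=\bo(m^{-1/2-\beta})$, which proves the
first formula. Next, by \eqref{symmetry} and $d\lambda/dx=z_*$,
\[
\log\bigl(m^{-2m/3}e^{-m\lambda(x)}\pu_m(m^{2/3}x)\bigr)
=m\int_\infty^x(P-z_*)\,dx=-m^{-1/2}\int_{\gamma_+(t)}\mu^{-3/2}\xi\,dt'.
\]
Substitute $\xi=\xi_{tt}+\bo(|t'|^{-3/2})$ from \eqref{xi}, and integrate the term
$\xi_{tt}$ by parts once. The last integral is then
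$\bo(|t|^{-\beta})+\bo(|t|^{-1/2})=\bo(m^{-1/2})$.
\end{proof}

\subsection{Approximate formulae outside $T$}
\begin{theorem}\label{thm-out}
Let $\delta>0$, $\varkappa>\frac12$, and $y=(m-\frac12)^{2/3}x$. As $m\to+\infty$,
uniformly for $x\in K_m(\delta,\varkappa)$,
\begin{align*}
m^{-2m/3}e^{-m\lambda(x)}\pu_m(y)&=e^{xS(x)/6}+\bo(m^{-1}),&
m^{-1/3}\pp_m(y)&=-\tfrac12S(x)+\bo(m^{-1}),\\
m^{2(m-1)/3}e^{m\lambda(x)}\pv_m(y)&=\frac{e^{-xS(x)/6}}{3S(x)}\bigl(1+\bo(m^{-1})\bigr),&
m^{-1/3}\pq_m(y)&=\tfrac12S(x)+\bo(m^{-1}).
\end{align*}
\end{theorem}
\begin{proof}
Recall that $\pv_m=1/\pu_{m-1}$ and $\pq_m=-\pp_{m-1}$. For $n=m$ (upper signs) and
$n=m-1$ (lower signs), let
\[
x^{(n)}:=n^{-2/3}y=x\exp\bigl(\mp\tfrac1{3m}+\bo(m^{-2})\bigr).
\]
Replacing $x$ by $x^{(n)}$ changes $\psi$ by $\bo(m^{-1}(1+|\psi|))$. So
$x^{(n)}\in K_n(\delta/2,\varkappa')$ for fixed $\varkappa'\in(\frac12,\varkappa)$ and
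large $m$, and Proposition~\ref{exterior} applies at $x^{(n)}$ with index $n$. The
functions $xz_*$, $xz_*'$, and $x(xz_*)'$ are bounded away from the corners. Hence
\[
z_*(x^{(n)})=z_*(x)+\bo(m^{-1}),\qquad
n\lambda(x^{(n)})=n\lambda(x)\pm\tfrac16xS(x)+\bo(m^{-1}).
\]
This gives the formulae for $\pu_m$, $\pp_m$, and $\pq_m$. For $\pv_m$ it gives the
leading term $e^{2/3+\lambda+xS/6}$, and $\frac14S^3=-\frac23-\frac13xS$ by
\eqref{cubic}.
\end{proof}

\begin{remark}\label{rem-out}
The set $K_m$ of \cite[Theorem 1]{BM} consists of the complement of a fixed neighborhood
of $\overline T$, together with the points satisfying $\Re\phi>\log(m)/m$ in a closed
subsector of $|\arg x|<\pi/3$ and their rotations. For large $m$ it lies in
$K_m(\delta,1)$ for some fixed $\delta$. In \cite{BM} the error for $\pv_m$ is written
in absolute form. On bounded sets the two forms are equivalent, but the absolute error
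cannot be uniform at infinity: by \eqref{symmetry} the left side grows like
$-\frac16(1-\frac1{2m})^{-2(m-1)/3}x$, while the leading term grows like
$-\frac16e^{1/3}x$.
\end{remark}

\section{Analysis for $x$ inside the elliptic region}\label{inside}

\subsection{The Boutroux curve}
For $(a,E)\in\mathbb C^2$ consider the curve
\begin{equation}\label{curve}
R^2=z^4+\tfrac23az^2-\tfrac43z+E .
\end{equation}
It is a \emph{Boutroux curve} if the four roots are distinct and
$\Re\oint R\,dz=0$ on every cycle. The residues of $R\,dz$ at infinity are real, so this
amounts to two real conditions.

For $(a,E)=(0,0)$ the roots are $C=0$, $D=(4/3)^{1/3}$, $A=\omega D$, and
$B=\omega^2D$. Take the branch $R\sim z^2$ cut along the segments $CA$, $CB$, and $CD$.
For $X\in\{A,B,D\}$ write $\oint_X:=2\int_C^X$, using boundary values from the left, and
set
\begin{equation}\label{periods}
\Omega_X:=\oint_X\frac{dz}R,\qquad M_X:=\oint_X\frac{z\,dz}R,\qquad
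N_X:=\oint_X\frac{z^2\,dz}R,\qquad I_X:=\frac32\oint_XR\,dz .
\end{equation}
Integrating along the ray from $D$ to $+\infty$, set also
\begin{equation}\label{Lambda}
w_0:=-2\int_D^\infty\frac{dz}R,\qquad
\Lambda:=\lim_{z\to+\infty}\Bigl(3\int_D^zR\,dz-z^3-az+2\log z\Bigr).
\end{equation}
Residues at infinity give $\sum\Omega_X=0$, $\sum I_X=2\pi i$, and
$\sum M_X=-2\pi i$. The symmetry $R(\omega z)=\omega^2R(z)$, and for $\Lambda$ the
substitution $z^3\mapsto z$, then yield
\begin{equation}\label{origin}
I_X=\tfrac23\pi i,\qquad M_X=-\tfrac23\pi i,\qquad \Omega_A=\omega\Omega_B,\qquad
\Lambda=-\tfrac23\log(3e)\qquad\text{at }(a,E)=(0,0).
\end{equation}
In particular this curve is a Boutroux curve. We continue it over $T$ by the strategy of
\cite[\S4.3]{BM}, using the maximum principle to rule out degeneration.

\begin{proposition}\label{boutroux}
There is a unique continuous function $\Pi:T\to\mathbb C$ with $\Pi(0)=0$ such that
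$(a,E)=(x,\Pi(x))$ gives a Boutroux curve for every $x\in T$. It is smooth in
$(\Re x,\Im x)$.
\end{proposition}
\begin{proof}
Let $\mathcal B\subset T\times\mathbb C$ be the set of Boutroux curves. We have
$\partial_E\oint R\,dz=\frac12\oint dz/R$, and the two basic periods of $dz/R$ are
independent over $\mathbb R$. By the implicit function theorem the projection
$\mathcal B\to T$ is a local diffeomorphism. It suffices to show that it is proper, for
it is then a covering of the simply connected domain $T$.

As $E\to\infty$, the basic periods of $R\,dz$ are asymptotic to $E^{3/4}$ times those
of $(z^4+1)^{1/2}dz$. The latter equal $\frac23$ of the periods of
$(z^4+1)^{-1/2}dz$, so they are independent over $\mathbb R$. Hence $E$ is bounded on
$\mathcal B$.

It remains to exclude a limit of Boutroux curves with a multiple root and $x\in T$. On a
Boutroux curve the integral of $R\,dz$ between any two roots is imaginary. By
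\eqref{action}, such a limit would have $\Re\phi=0$ for one of the three roots of
\eqref{cubic}. Continue $z_*$ and $\phi$ analytically from $\mathcal S\cap T$ to $T$;
they are then continuous on $\overline T$. The three roots are
$z_j(x)=\omega^jz_*(\omega^jx)$, $j=0,1,2$, and the corresponding functions are
$\phi_j(x)=\phi(\omega^jx)$. We show that $\Re\phi_0<0$ in $T$, which implies the same
for $\phi_1$ and $\phi_2$.

On the edge that crosses the positive axis, $\Re\phi_0=0$. On each other edge,
$\Re\phi_j=0$ for $j=1$ or $j=2$; say $j=1$. By \eqref{phiprime},
\[
(\phi_j')^2=2\prod_{k\ne j}(z_j-z_k),\qquad\text{so}\qquad
\Bigl(\frac{\phi_0'}{\phi_1'}\Bigr)^2=-\frac{z_0-z_2}{z_1-z_2}.
\]
If the derivative of $\Re\phi_0$ along the edge vanished, this ratio would be real and
the three roots collinear. Their sum is $0$ and their product is $\frac13$, so they
would lie on one of the lines $\omega^k\mathbb R$. This happens only for $x$ on the
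rays $\omega^k(-\infty,x_c]$, which miss the open edges. Thus $\Re\phi_0$ is strictly
monotone along each of the two edges that end at $x_c$. It vanishes at their other
endpoints. Moreover $\phi_0(x_c)<\phi_0(0)<0$, since $z_0$ and $\mu$ are positive on
$[x_c,0]$. So $\Re\phi_0\le0$ on $\partial T$, and the maximum principle gives
$\Re\phi_0<0$ in $T$.
\end{proof}

Deforming the roots, the cuts, and the ray, we continue \eqref{periods} and
\eqref{Lambda} to holomorphic functions of $(a,E)$ on a neighborhood $\mathscr N$ of the
graph of $\Pi$. From now on $X,Y\in\{A,B\}$. The functions
\begin{equation}\label{n}
n_A:=-\frac{I_B}{2\pi i},\qquad n_B:=\frac{I_A}{2\pi i}
\end{equation}
are real on the graph.

\subsection{The autonomous solution}
We take $\alpha=1$ in \eqref{ode} for the rest of the paper. Let $\wp,\zeta,\sigma$ be
the Weierstrass functions of the lattice
$\mathbb L:=\mathbb Z\Omega_A+\mathbb Z\Omega_B$, and put
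$\eta_X:=\zeta(w+\Omega_X)-\zeta(w)$. Since $\Im(\Omega_A/\Omega_B)>0$ by
\eqref{origin}, Legendre's relation reads
\begin{equation}\label{legendre}
\eta_B\Omega_A-\eta_A\Omega_B=2\pi i .
\end{equation}

Let $(\su,\sv)$ be the solution with $\epsilon=0$ and data $(a,E,1)$ at $w=0$, and let
$\spp:=\su'/\su$. By \eqref{energy}, $(z,R)=(\spp,\spp')$ parametrizes the curve
\eqref{curve} with $dw=dz/R$. The points $w=0$, $w_0/2$, and $w_0$ correspond to the
point at infinity where $R\sim z^2$, to $D$, and to the other point at infinity. So
$\spp$ is elliptic, with residue $-1$ at $0$ and $+1$ at $w_0$, and it has no constant
term at $0$. Hence
\begin{equation}\label{autonomous}
\spp(w)=\zeta(w-w_0)-\zeta(w)+\zeta(w_0),\qquad
\su(w)=\frac{\sigma(w_0-w)}{\sigma(w)\sigma(w_0)}\,e^{\zeta(w_0)w},\qquad
\sv(w)=\su(-w),
\end{equation}
the last by reflection. The elliptic function $\spp^2$ has no residue at $0$, hence none
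at $w_0$, so $\spp^2=\wp(w)+\wp(w-w_0)+c$ for a constant $c$. With
$Z(w):=2\zeta(w)-cw$ we obtain
\begin{equation}\label{NM}
\spp'+\spp^2=-Z',\qquad N_X=c\Omega_X-2\eta_X,\qquad
M_X=\zeta(w_0)\Omega_X-\eta_Xw_0,\qquad \su(w+\Omega_X)=e^{M_X}\su(w).
\end{equation}
To check the formula for $M_X=\oint_X\spp\,dw$, write
$\spp(w)-\zeta(w_0)=\int_0^{w_0}\wp(w-w')\,dw'$, where $w'$ runs over the two lifts of
the ray from $D$. Loops around $CA$ and $CB$ can be kept away from that ray. Then
$w-w'\notin\mathbb L$, and the two integrations may be exchanged.

Let $\nabla=(\partial_a,\partial_E)$. Differentiating under the integral sign gives
\[
\nabla I_X=\bigl(\tfrac12N_X,\ \tfrac34\Omega_X\bigr),\qquad
\nabla\Lambda=\bigl(\tfrac12Z(w_0),\ -\tfrac34w_0\bigr),
\]
where we used
$\partial_a\Lambda=\lim_{w\to0}\bigl(\int_{w_0/2}^w\spp^2\,dw-\spp(w)\bigr)$. Define the
vectors
\[
\mathbf v_X:=\bigl(\Omega_X,\ -\tfrac23N_X\bigr),\qquad
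\mathbf v_0:=\bigl(w_0,\ \tfrac23Z(w_0)\bigr).
\]
By \eqref{legendre} and \eqref{NM},
\begin{equation}\label{pairings}
\nabla n_Y\cdot\mathbf v_X=\delta_{XY},\qquad \nabla\Lambda\cdot\mathbf v_X=M_X,\qquad
\nabla I_X\cdot\mathbf v_0=M_X,\qquad \nabla\Lambda\cdot\mathbf v_0=0 .
\end{equation}
In particular $\mathbf n:=(n_A,n_B)$ is a local holomorphic coordinate on $\mathscr N$.

For $(a,E)=(0,0)$ we have Dixon's elliptic functions \cite{Dixon}:
\begin{equation}\label{dixon}
\su'=-\sv^2,\qquad \sv'=\su^2,\qquad \su^3+\sv^3=\tfrac13 .
\end{equation}
Indeed, parametrize the cubic $u^3+v^3=\frac13$ by $dw=-du/v^2$, with $w=0$ at the point
at infinity where $v/u=-1$. This gives a solution of \eqref{ode} with data $(0,0,1)$.
Here $w_0$ is real, and $\su$ and $\sv$ are real on the real axis. As $\su(w_0)=0$, it
follows that
\begin{equation}\label{dixonvalues}
\su(-w_0)=\sv(w_0)=3^{-1/3},\qquad \su'(w_0)=-3^{-2/3}.
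\end{equation}

\subsection{The step from one pole to the next}\label{sec-step}
Let $(u,v)(w;a,E,\epsilon)$ be the solution with data $(a,E,1)$ at $w=0$, where $(a,E)$
ranges over a compact subset of $\mathscr N$ and $\epsilon$ is a small complex number.
Fix a disk in the $w$-plane. For $\epsilon=0$, either $(u,v)$ or
$(\tilde u,\tilde v)$ is holomorphic near each point of the disk, and the initial
conditions \eqref{cauchy} are holomorphic in the parameters. Apply the theorem on
analytic dependence to these two regular systems, on a finite cover of the disk. For
small $\epsilon$ the solution is then meromorphic on the whole disk, and
\begin{equation}\label{sphere}
u,\ v,\ u'/u,\ v'/v\ \text{ are holomorphic maps of $(w,a,E,\epsilon)$ to the Riemann sphere.}
\end{equation}
(Near a pole use $1/u=\tilde v$. For $v$ use
$v(w;a,E,\epsilon)=u(-w;a,E,-\epsilon)$.) By \eqref{energy} and \eqref{NM},
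\begin{equation}\label{firstorder}
\en(w)=E+\tfrac23\epsilon Z(w)+\bo(\epsilon^2)
\end{equation}
for $w$ away from $\mathbb L$. There is no constant of integration, because the constant
term of $\en$ at $w=0$ is $E$ and $Z$ is odd.

Fix $X$ and a sign. The solution has a unique pole $w=W$ near $\pm\Omega_X$. Write its
data as $(\hat a,\hat E,e^\rho)$, with $\rho=\pm M_X$ at $\epsilon=0$. These quantities
are holomorphic in $(a,E,\epsilon)$. We have $\hat a=a+\epsilon W$, and $\hat E$ is the
mean of $\en$ on a small fixed circle around $W$. The constant term of $Z$ at
$\pm\Omega_X$ is $\mp N_X$, so \eqref{firstorder} gives
\begin{equation}\label{firststep}
(\hat a,\hat E)=(a,E)\pm\epsilon\mathbf v_X+\bo(\epsilon^2),\qquad
\rho=\pm M_X+\bo(\epsilon).
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{step}
Uniformly on compact subsets of $\mathscr N$,
\[
n_Y(\hat a,\hat E)-n_Y(a,E)\mp\epsilon\delta_{XY}=\bo(\epsilon^3),\qquad
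\Lambda(\hat a,\hat E)-\Lambda(a,E)-\epsilon\rho=\bo(\epsilon^3).
\]
\end{lemma}
\begin{proof}
Let $G(a,E,\epsilon)$ denote either left side. By \eqref{pairings} and
\eqref{firststep}, $G=\epsilon^2g(a,E)+\bo(\epsilon^3)$ with $g$ holomorphic.

Now reflect the solution by \eqref{reflection}, with $W$ the position of the new pole.
By Lemma~\ref{poles} the result is a solution with parameter $-\epsilon$, with data
$(\hat a,\hat E,e^{-\rho})$ at $w=0$ and data $(a,E,1)$ at $w=W$. So the same step,
taken from $(\hat a,\hat E)$ with parameter $-\epsilon$, returns to $(a,E)$ and has the
same value of $\rho$. Therefore
\[
G(\hat a,\hat E,-\epsilon)=-G(a,E,\epsilon).
\]
Dividing by $\epsilon^2$ and letting $\epsilon\to0$ gives $g=-g$.
\end{proof}

\subsection{The poles of the rational solution}
Now let $\epsilon:=(m-\frac12)^{-1}$ and
\begin{equation}\label{scaled}
u_m:=\epsilon^{2m/3}\,\pu_m(\epsilon^{-2/3}x),\qquad
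v_m:=\epsilon^{-2(m-1)/3}\,\pv_m(\epsilon^{-2/3}x).
\end{equation}
For any $a$, these functions of $x=a+\epsilon w$ solve \eqref{ode} with $\alpha=1$.

\begin{proposition}\label{quantization}
For large $m$ and each $x_0\in T$, the solution $(u_m,v_m)$ has a pole whose data satisfy
\begin{equation}\label{quant}
(a,E)=(x_0,\Pi(x_0))+\bo(\epsilon),\qquad
\mathbf n(a,E)=\epsilon\mathbf k+\bo(\epsilon^2),\qquad
r=e^{\Lambda(a,E)/\epsilon}\bigl(1+\bo(\epsilon)\bigr)
\end{equation}
for some $\mathbf k\in(\mathbb Z+\frac12)^2$. The estimates are uniform for $x_0$ in
compact subsets of $T$.
\end{proposition}
The middle relation is the quantization condition that is obtained by exact WKB analysis
in \cite{BCG}.
\begin{proof}
\emph{The case $x_0=0$.} Choose $j\in\{0,1,-1\}$ with $m+j\equiv2\pmod3$. By
\S\ref{equations}, the origin is a pole if $j=0$, a zero of $u_m$ if $j=1$, and a zero
of $v_m$ if $j=-1$. By \eqref{symmetry} the energy, as a function of $x$, satisfies
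$\en(\omega x)=\omega^2\en(x)$. Its constant term at the origin therefore vanishes. We
claim that $(u_m,v_m)$ has a pole with
\begin{equation}\label{firstpole}
(a,E)=-j\epsilon\,\mathbf v_0(0,0)+\bo(\epsilon^2).
\end{equation}
For $j=0$ this pole is the origin. For $j=\pm1$ consider the family of \S\ref{sec-step},
and in it the zero of $u$ (if $j=1$) or of $v$ (if $j=-1$) near $w=jw_0$. At this zero,
\eqref{firstorder} gives
\[
(x,\en)=(a,E)+j\epsilon\mathbf v_0+\bo(\epsilon^2).
\]
By the implicit function theorem, $(x,\en)=(0,0)$ for some $(a,E)$ of the form
\eqref{firstpole}. At a zero of $u$ or $v$, the values of $x$ and $\en$ and the
Wronskian determine $(u,u',v,v')$ up to the scaling $(ru,v/r)$. So $(u_m,v_m)$ is a
scaling of this member of the family, which proves the claim.

From \eqref{origin}, \eqref{pairings}, and \eqref{firstpole},
\[
\frac{I_X(a,E)}{2\pi i\epsilon}=\frac{m-\frac12+j}3+\bo(\epsilon),\qquad
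\Lambda(a,E)=-\tfrac23\log(3e)+\bo(\epsilon^2).
\]
The leading term in the first formula lies in $\mathbb Z+\frac12$, as required. To find
$r$, compute the leading Laurent coefficient of $u_m$ at the origin, in the variable
$w$, in two ways. By \eqref{dixonvalues} it is $r(1+\bo(\epsilon))$ times
\begin{equation}\label{three}
1,\quad -3^{-2/3},\quad 3^{-1/3}\qquad\text{for } j=0,\ 1,\ -1\text{ respectively}.
\end{equation}
By \eqref{scaled} it is $\epsilon^{(2m+d_m)/3}\ell_m$. With $n:=1/(3\epsilon)$,
\eqref{gamma} and Stirling's formula give
$|\ell_m|=n^{2n+(1+d_m)/3}e^{-2n}(1+\bo(\epsilon))$, and $\ell_m<0$ only for $j=1$. So
the coefficient is also $(3e)^{-2n}(1+\bo(\epsilon))$ times the number \eqref{three}.
Hence $r=(3e)^{-2/(3\epsilon)}(1+\bo(\epsilon))$, and \eqref{quant} holds.

\emph{The general case.} Write $\mathbf g(x):=(x,\Pi(x))$. The points $x_0$ of a given
compact subset of $T$ can be joined to $0$ by paths of bounded length within a larger
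compact set $K\subset T$. There are constants $\delta$ and $L$ such that $\mathbf n$ is
$L$-bi-Lipschitz on the ball of radius $\delta$ about $\mathbf g(x)$ for every $x\in K$.

The image of such a path under $\mathbf n\circ\mathbf g$ is a curve of bounded length in
the \emph{real} plane, so it can be followed by a lattice walk. That is, there are
$N=\bo(\epsilon^{-1})$, points $x^0=0,x^1,\dots,x^N=x_0$ on the path with
$x^{i+1}-x^i=\bo(\epsilon)$, and vectors $\mathbf k^i\in(\mathbb Z+\frac12)^2$ such that
\[
|\epsilon\mathbf k^i-\mathbf n(\mathbf g(x^i))|\le L_1\epsilon .
\]
Here $L_1$ is a constant, $\mathbf k^0$ belongs to the pole just found, and each
$\mathbf k^{i+1}-\mathbf k^i$ is zero or plus or minus a coordinate vector.

Starting from that pole, take the corresponding steps of \S\ref{sec-step}. We claim that
the $i$-th pole satisfies
\[
|\mathbf n(a,E)-\epsilon\mathbf k^i|\le L_2(\epsilon^2+i\epsilon^3),\qquad
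|(a,E)-\mathbf g(x^i)|\le L(L_1+1)\epsilon,
\]
where $L_2$ is determined by the case $x_0=0$ and by Lemma~\ref{step} on the
$\delta$-balls. Suppose that this holds for $i$. Lemma~\ref{step} gives the first
inequality for $i+1$, and its right side is at most $\epsilon$ for small $\epsilon$. By
\eqref{firststep} the new point $(a,E)$ lies in the $\delta$-ball about
$\mathbf g(x^{i+1})$, so the bi-Lipschitz bound gives the second inequality. The case
$i=0$ follows in the same way.

Finally, by Lemma~\ref{step} each step multiplies $re^{-\Lambda(a,E)/\epsilon}$ by
$1+\bo(\epsilon^2)$. The $N$-th pole therefore satisfies \eqref{quant}.
\end{proof}

\subsection{Approximate formulae inside $T$}
Given $x_0\in T$, evaluate all of the above quantities at $(a,E)=(x_0,\Pi(x_0))$, and
write $\Lambda(x_0):=\Lambda(x_0,\Pi(x_0))$. Set
\begin{equation}\label{shift}
t_X:=\tfrac12-(m-\tfrac12)n_X,\qquad w_*:=t_A\Omega_A+t_B\Omega_B,\qquad
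\rho_*:=t_AM_A+t_BM_B .
\end{equation}
Let $\theta:=\frac13+\frac12\Lambda(x_0)+w\,\partial\Lambda(x_0)+
\overline w\,\overline\partial\Lambda(x_0)$, where $\partial$ and $\overline\partial$
are the Wirtinger derivatives in $x_0$. With $\su$ and $\spp$ as in
\eqref{autonomous}, define
\begin{equation}\label{approximants}
\begin{aligned}
\dot\pu_m(w;x_0)&:=e^{\rho_*-\theta}\,\su(w-w_*),&\qquad
\dot\pp_m(w;x_0)&:=\spp(w-w_*),\\
\dot\pv_m(w;x_0)&:=e^{\theta-\rho_*}\,\su(w_*-w),&\qquad
\dot\pq_m(w;x_0)&:=-\spp(w_*-w).
\end{aligned}
\end{equation}
By the last identity in \eqref{NM}, these functions depend only on $t_A$ and $t_B$
modulo $1$. We write $f\approx\dot f$ if the chordal distance between $f$ and $\dot f$
on the Riemann sphere is $\bo(m^{-1})$.

\begin{theorem}\label{thm-in}
Let $x=x_0+(m-\frac12)^{-1}w$ and $y=(m-\frac12)^{2/3}x$. As $m\to+\infty$, uniformly
for $x_0$ in compact subsets of $T$ and for bounded $w$,
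\begin{align*}
m^{-2m/3}e^{-m\Lambda(x)}\pu_m(y)&\approx\dot\pu_m(w;x_0),&
m^{-1/3}\pp_m(y)&\approx\dot\pp_m(w;x_0),\\
m^{2(m-1)/3}e^{m\Lambda(x)}\pv_m(y)&\approx\dot\pv_m(w;x_0),&
m^{-1/3}\pq_m(y)&\approx\dot\pq_m(w;x_0).
\end{align*}
\end{theorem}
\begin{proof}
Take the pole given by Proposition~\ref{quantization}. Changing $t_X$ by an integer, we
may assume that $t_X=k_X-n_X(x_0,\Pi(x_0))/\epsilon$, which is bounded. By
\eqref{pairings} and Taylor's formula, \eqref{quant} becomes
\[
(a,E)=(x_0,\Pi(x_0))+\epsilon(t_A\mathbf v_A+t_B\mathbf v_B)+\bo(\epsilon^2),
\]
and hence
\[
a=x_0+\epsilon w_*+\bo(\epsilon^2),\qquad
r=e^{\Lambda(x_0)/\epsilon+\rho_*}(1+\bo(\epsilon)).
\]
By Lemma~\ref{poles}, $(u_m/r,rv_m)$ at the point $x$ equals $(u,v)(w';a,E,\epsilon)$,
where $w'=(x-a)/\epsilon=w-w_*+\bo(\epsilon)$. The maps \eqref{sphere} are Lipschitz on
compact sets in the chordal metric. So
\[
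e^{-\Lambda(x_0)/\epsilon}u_m\approx e^{\rho_*}\su(w-w_*),\qquad
e^{\Lambda(x_0)/\epsilon}v_m\approx e^{-\rho_*}\su(w_*-w),
\]
while $u_m'/u_m=\epsilon^{1/3}\pp_m(y)\approx\dot\pp_m$ and
$v_m'/v_m=\epsilon^{1/3}\pq_m(y)\approx\dot\pq_m$. To finish, note that
$(m\epsilon)^{2m/3}=e^{1/3}(1+\bo(\epsilon))$, $m\epsilon=1+\bo(\epsilon)$, and
$m\Lambda(x)=\Lambda(x_0)/\epsilon+\theta-\frac13+\bo(\epsilon)$.
\end{proof}

\begin{remark}
The relation $f\approx\dot f$ means that $f=\dot f+\bo(m^{-1})$ where $\dot f$ is
bounded, and that $f=\dot f/(1+\bo(m^{-1}\dot f))$ where $1/\dot f$ is bounded. These are
the two forms given in \cite[Theorem 2]{BM}. The reciprocal form is derived there near
the poles. It has to be understood away from the zeros of $\dot f$, since it would
otherwise locate the zeros of $f$ with no error at all.
\end{remark}

\appendix
\section{Comparison with the Theta-Function Formulae}\label{app}

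We check that \eqref{approximants} agrees with the functions defined in
\cite[\S\S4.2, 4.5, 4.7]{BM}. Only definitions are taken from that paper. Its curve is
the one in Proposition~\ref{boutroux}, and its roots and cuts are deformed continuously
from the same configuration at $x_0=0$.

\subsection*{The definitions}
Let $H$ be the antiderivative of $\frac32R$, cut also along the ray from $D$, with
$H=\frac12(z^3+x_0z)-\log(-z)+\bo(z^{-1})$. In \cite{BM},
$\Lambda:=-H_+(D)-H_-(D)=-2H_\pm(D)\pm2\pi i$, which is \eqref{Lambda}. The phases are
$i\Phi_+:=\Lambda+2H(A)$ and $i\Phi_-:=\Lambda+2H(B)$. Integrating from $D$ along the
sides of the cuts gives
\[
i\Phi_+=2\pi i-I_D-I_A=I_B,\qquad i\Phi_-=-2\pi i+I_D+I_B=-I_A .
\]
The constants $\kappa_1$ and $\kappa_0$ of \cite{BM} are therefore given by
\begin{equation}\label{kappas}
2\kappa_1:=-\frac{\Phi_+\Omega_A+\Phi_-\Omega_B}{2\pi}=n_A\Omega_A+n_B\Omega_B,\qquad
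2\kappa_0:=-\frac{\Phi_+M_A+\Phi_-M_B}{2\pi}=n_AM_A+n_BM_B .
\end{equation}
Let $\mathfrak a,\mathfrak b$ be a canonical homology basis, and put
\[
c_1:=\frac{2\pi i}{\Omega_{\mathfrak a}},\qquad \mathcal H:=c_1\Omega_{\mathfrak b},\qquad
\mathcal K:=i\pi+\frac{\mathcal H}2,\qquad
\Theta(z):=\sum_{n\in\mathbb Z}e^{\mathcal Hn^2/2+nz},\qquad
\mathscr A:=c_1\int_D\frac{dz}R .
\]
The differential $(z^2-N_{\mathfrak a}/\Omega_{\mathfrak a})\,dz/R$ has
$\mathfrak b$-period $U=2c_1$, by Legendre's relation. Its integral from $D$ to $z$ is
$z+E^++o(1)$ as $z\to\infty$. The computation of $\nabla\Lambda$ shows that
\begin{equation}\label{Eplus}
E^+=\frac{Z(w_0)}2+\frac{N_{\mathfrak a}w_0}{2\Omega_{\mathfrak a}}
=\zeta(w_0)-\frac{\eta_{\mathfrak a}w_0}{\Omega_{\mathfrak a}} .
\end{equation}
Let $\infty^\pm$ be the points where $R\sim\pm z^2$, so that
$\mathscr A(\infty^\pm)=\mp c_1w_0/2$. Let $Q^+$ be the finite zero of
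$f^+:=\frac12(1+(z-C)(z-D)/R)$. It exists because $C+D\neq0$; otherwise the quartic
would be even. Put
\[
\vartheta(w):=\Theta\bigl(\mathscr A(\infty^+)-\mathscr A(Q^+)-\mathcal K-c_1w\bigr),\qquad
F(w):=\frac{C+D}2\,\frac{\vartheta(0)}{\vartheta(-w_0)}\,
\frac{\vartheta(w-w_0)}{\vartheta(w)}\,e^{E^+w}.
\]
The approximations of $\pu_m$ and $\pv_m$ in \cite{BM} are then
\begin{equation}\label{theirs}
e^{-\theta-2\kappa_0/\epsilon}F(w+2\kappa_1/\epsilon)\qquad\text{and}\qquad
e^{\theta+2\kappa_0/\epsilon}F(-w-2\kappa_1/\epsilon).
\end{equation}
(The second is written there with the point $Q^-$ opposite to $Q^+$. It takes the form
above because $\Theta$ is even and $2\mathcal K\in c_1\mathbb L$.) The approximations
of $\pp_m$ and $\pq_m$ are the logarithmic $w$-derivatives of \eqref{theirs}, with the
factors $e^{\mp\theta}$ omitted.

\subsection*{The identification}
Let $h:=\frac12(\Omega_A+\Omega_B)$. In view of \eqref{shift} and \eqref{kappas}, it is
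enough to prove that
\begin{equation}\label{goal}
F(w)=e^{(M_A+M_B)/2}\,\su(w-h).
\end{equation}
The divisor of $f^+$ is $Q^++\infty^--A-B$. In the coordinate $w$ we have
$w(X)\equiv w(C)+\frac12\Omega_X$ and $2w(C)\equiv w_0$ modulo $\mathbb L$, so Abel's
theorem gives $w(Q^+)\equiv h$. Thus $\vartheta$ has simple zeros exactly on
$h+\mathbb L$. Since $(\vartheta'/\vartheta)'$ is elliptic and $\vartheta$ has period
$\Omega_{\mathfrak a}$,
\[
\frac{\vartheta'(w)}{\vartheta(w)}=\zeta(w-h)-\frac{\eta_{\mathfrak a}}{\Omega_{\mathfrak a}}w+\text{const}.
\]
With \eqref{Eplus} this gives $F'/F=\spp(w-h)$. It remains to compare values at $w=0$,
that is, to show that $J:=e^{(M_A+M_B)/2}\su(-h)$ equals $\frac12(C+D)$.

By \eqref{NM} and \eqref{ps}, $J^2=\su(h)\sv(h)$ is the value of
$-\frac12(R+z^2+\frac13x_0)$ at $Q^+$. At that point
$R=-(z-C)(z-D)=-(z-A)(z-B)$. Averaging these two expressions gives
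$R+z^2=-\frac12(AB+CD)$. Since $\frac23x_0=AB+CD-(C+D)^2$, we obtain
$J^2=\frac14(C+D)^2$. By continuity the sign may be checked at $x_0=0$. There
\eqref{origin} gives $J^3=\su(-h)^3=\su(h)^3$, and then \eqref{dixon} gives
$J^3=\frac16=(D/2)^3$. This proves \eqref{goal}.

\end{document}
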